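\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{No False Consensus from One Entropy Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ Bayesian agents who publicly discuss an unknown outcome and whose private signals are independent given that outcome. Kong and Schoenebeck proved that if no single agent has more than $\epsilon$ bits of information about the outcome left to contribute, then the whole group has at most $n\epsilon$. Their proof shows that conditional independence survives every history of the conversation, and then derives a subadditivity lemma from the sign of the interaction information.

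We give a simpler proof. We expand the remaining value of a signal by the chain rule and observe that every term of the expansion is subadditive. There is no intermediate lemma, and independence is used once, for the prior alone. As a by-product, the same lines give a tight bound for dependent signals.
\end{abstract}

\section{Introduction}

Alice and Bob are doctors, and each has run a test on the same patient. They take turns saying how likely they find a diagnosis, each learning from what the other says, until their opinions nearly coincide. Would they learn much more by putting both test results on the table?

They might. If the results are independent fair bits and the diagnosis is their parity, then both doctors say ``one half'' forever, although the two results together settle the matter. This is a \emph{false consensus}. Kong and Schoenebeck~\cite{KS} showed that it cannot occur when the signals are \emph{substitutes}, meaning that they are independent given the outcome. If $n$ such agents are within $\epsilon$ of consensus, measured in mutual information, then their conversation has missed at most $n\epsilon$ bits about the outcome, whatever protocol they followed.

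The proof in~\cite{KS} has two components.
\begin{enumerate}
\item \emph{The signals remain substitutes after every history} (Observation~3.10 there). One shows that the signal profiles consistent with a history form a product set, and computes the distribution of the signals conditioned on such a set.
\item \emph{The values of substitutes are subadditive} (Lemma~3.9 there). This comes from the symmetry and sign of the interaction information, followed by an induction on the number of agents.
\end{enumerate}
We prove the theorem directly, without passing through either statement.

\paragraph{High Level Proof}
Suppose we are told both the outcome and the transcript. Our remaining uncertainty about a signal does not depend on which we hear first. Comparing the two orders expresses the remaining value of the signal as its entropy given the transcript, minus its entropy given the outcome, plus what each message reveals about it to a listener who knows the outcome.

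Now compare the pooled signal with the individual signals, term by term. The first term is subadditive, as entropy always is. The second is additive, by the definition of substitutes. Each message term is subadditive, because the speaker's signal alone accounts for all of it.

This calculation takes place in the usual setting of entropy identities, where signals are discrete and have finite entropy. So that no case of the theorem is lost, Appendix~\ref{sec:add} gives an equally short argument for signals of infinite entropy.

\subsection{Related Work}

Aumann~\cite{Aumann} showed that agents with a common prior have equal posteriors when those posteriors are common knowledge. Geanakoplos and Polemarchakis~\cite{GP} and Aaronson~\cite{Aaronson} studied how long it takes to agree. Mossel, Sly, and Tamuz~\cite{MST} showed that exact agreement on beliefs aggregates conditionally independent signals. Frongillo, Neyman, and Waggoner~\cite{FNW} showed that approximate agreement between two agents implies accuracy, under a ``rectangle substitutes'' condition and a different measure of agreement. They too condition on the product set that a history determines. The closest work is~\cite{KS}, whose main theorem we reprove, and which Kong~\cite{Kong} later applied to perception. We know of no other published proof of that theorem.

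Our tools are classical. When there are no messages, our calculation is the textbook one for memoryless channels~\cite[Lemma~7.9.2]{CT}. Expanding a transcript by the chain rule and charging each message to its sender is a standard device in secret key agreement, used by Maurer~\cite{Maurer}, Ahlswede and Csisz\'ar~\cite{AC}, and, for many parties, Csisz\'ar and Narayan~\cite{CN}; see the survey~\cite{STW}. Our contribution is to notice that this device, applied conditionally on the outcome, merges with the textbook calculation and makes the analysis of histories unnecessary.

\section{Preliminaries}

\subsection{Substitutes}

There are $n$ agents with a common prior over an outcome $W$ and signals $X=(X_1,\ldots,X_n)$. Agent $i$ observes $X_i$. Outside the appendix, all variables are discrete and the signals have finite entropy. Logarithms are in base two.

\begin{definition}[Substitutes~\cite{Chen}]
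The signals are \emph{substitutes} if $X_1,\ldots,X_n$ are mutually independent given $W$.
\end{definition}

\subsection{Information Theory Background}

We write $H$ for entropy, $I$ for mutual information, and $B_{<k}$ for $(B_1,\ldots,B_{k-1})$. We need only the following.

\begin{fact}[{\cite[Chapter~2]{CT}}]
Conditional mutual information is symmetric and non-negative. Moreover:
\begin{description}
\item[Relation to entropy:] $I(A;B|C)=H(A|C)-H(A|B,C)$. This equals $H(A|C)$ when $A$ is a function of $(B,C)$.
\item[Chain rule:] $I(A;B_1,\ldots,B_m|C)=\sum_k I(A;B_k|C,B_{<k})$.
\item[Subadditivity of entropy:] $H(A_1,\ldots,A_m|C)\le\sum_k H(A_k|C)$, with equality if and only if the $A_k$ are mutually independent given $C$.
\end{description}
\end{fact}

\section{Information-theoretic Consensus}

\begin{definition}[Protocol]
A \emph{protocol} produces public messages $M_1,\ldots,M_N$. Message $M_k$ has a fixed speaker $s(k)$ and is a function of $X_{s(k)}$ and $M_{<k}$. The \emph{transcript} is $T=(M_1,\ldots,M_N)$.
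\end{definition}

The first $t$ rounds of any Round Robin Protocol of~\cite{KS} form the special case in which $N=nt$ and the agents speak in cyclic order. Our $T$ is called $H^t$ there.

\begin{definition}[$\epsilon$-MI consensus~\cite{KS}]
A protocol reaches \emph{$\epsilon$-MI consensus} if $I(X_i;W|T)\le\epsilon$ for every agent $i$.
\end{definition}

Since $T$ is a function of $X$, the chain rule gives $I(X;W)=I(T,X;W)=I(T;W)+I(X;W|T)$. The information that the conversation fails to aggregate is therefore
\begin{equation}\label{eq:loss}
I(X;W)-I(T;W)=I(X;W|T).
\end{equation}

\subsection{No False Consensus with Substitutes}

\begin{theorem}[{Kong and Schoenebeck~\cite[Theorem~3.8]{KS}}]\label{thm:main}
If the signals are substitutes and a protocol reaches $\epsilon$-MI consensus, then
\[
I(X;W)-I(T;W)\;\le\;\sum_{i=1}^n I(X_i;W|T)\;\le\; n\epsilon .
\]
\end{theorem}

\begin{proof}
Let $Y$ be any of $X,X_1,\ldots,X_n$. Both $H(Y|T)-I(Y;W|T)$ and $H(Y|W)-I(Y;T|W)$ equal $H(Y|W,T)$. Equating them and expanding $I(Y;T|W)$ by the chain rule gives
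\begin{equation}\label{eq:id}
I(Y;W|T)=H(Y|T)-H(Y|W)+\sum_{k=1}^N I(Y;M_k|W,M_{<k}).
\end{equation}
Compare each term at $Y=X$ with its sum over $Y=X_1,\ldots,X_n$:
\begin{align*}
H(X|T)&\le\sum_i H(X_i|T), \tag{subadditivity of entropy}\\
H(X|W)&=\sum_i H(X_i|W), \tag{substitutes}\\
I(X;M_k|W,M_{<k})&\le\sum_i I(X_i;M_k|W,M_{<k}). \tag{charge the speaker}
\end{align*}
The last line holds because $M_k$ is a function of $(X_{s(k)},M_{<k})$, so the left side and the summand $i=s(k)$ both equal $H(M_k|W,M_{<k})$. Hence \eqref{eq:id} gives $I(X;W|T)\le\sum_i I(X_i;W|T)\le n\epsilon$, which is the claim by~\eqref{eq:loss}.
\end{proof}

\subsection{False Consensus without Substitutes}

The hypothesis entered the proof through a single equality about the prior. For a general prior, that equality fails by
\[
\Delta:=\sum_i H(X_i|W)-H(X|W),
\]
the total correlation~\cite{Watanabe} of the signals given the outcome. This number does not depend on the protocol, and it is zero exactly for substitutes.

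\begin{corollary}[Dependent signals]\label{cor:robust}
Whether or not the signals are substitutes, a protocol that reaches $\epsilon$-MI consensus satisfies $I(X;W)-I(T;W)\le n\epsilon+\Delta$.
\end{corollary}

\begin{proof}
In the proof above, replace the line marked ``substitutes'' by $H(X|W)=\sum_i H(X_i|W)-\Delta$.
\end{proof}

\begin{example}[Tightness]
Fix $n\ge2$, $\epsilon\ge0$, and an integer $d\ge0$. Let $U_1,\ldots,U_n,V_1,\ldots,V_n$ be independent, where each $U_i$ has entropy $\epsilon$ and each $V_i$ is a uniform $d$-bit string. Put
\[
X_i=(U_i,V_i),\qquad W=(U_1,\ldots,U_n,\;V_1\oplus\cdots\oplus V_n),
\]
and let every message be constant. Then $H(X_i|W)=d$ and $H(X|W)=(n-1)d$, so $I(X_i;W|T)=\epsilon$ and $\Delta=d$. The unaggregated information is $H(W)=n\epsilon+\Delta$.
\end{example}

\section{Conclusion and Discussion}

The absence of false consensus follows from a term-by-term comparison in identity~\eqref{eq:id}. The comparison never asks how the signals are distributed once the agents have spoken. The prior and the protocol each enter through one line, which is why the extension to dependent signals needs no further work.

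Like the definition of consensus and the theorem itself, our proof averages over transcripts. The product structure used in~\cite{KS} remains the natural tool for statements about one realized history, such as those in~\cite{Kong}.

\begin{thebibliography}{99}

\bibitem{Aaronson} S.~Aaronson. The complexity of agreement. In \emph{STOC}, pages 634--643, 2005.

\bibitem{AC} R.~Ahlswede and I.~Csisz\'ar. Common randomness in information theory and cryptography, Part~I: Secret sharing. \emph{IEEE Transactions on Information Theory}, 39(4):1121--1132, 1993.

\bibitem{Aumann} R.~J. Aumann. Agreeing to disagree. \emph{The Annals of Statistics}, 4(6):1236--1239, 1976.

\bibitem{Chen} Y.~Chen, S.~Dimitrov, R.~Sami, D.~M. Reeves, D.~M. Pennock, R.~D. Hanson, L.~Fortnow, and R.~Gonen. Gaming prediction markets: Equilibrium strategies with a market maker. \emph{Algorithmica}, 58(4):930--969, 2010.

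\bibitem{CT} T.~M. Cover and J.~A. Thomas. \emph{Elements of Information Theory}. Wiley, second edition, 2006.

\bibitem{CN} I.~Csisz\'ar and P.~Narayan. Secrecy capacities for multiple terminals. \emph{IEEE Transactions on Information Theory}, 50(12):3047--3061, 2004.

\bibitem{FNW} R.~Frongillo, E.~Neyman, and B.~Waggoner. Agreement implies accuracy for substitutable signals. arXiv:2111.03278, 2021.

\bibitem{GP} J.~D. Geanakoplos and H.~M. Polemarchakis. We can't disagree forever. \emph{Journal of Economic Theory}, 28(1):192--200, 1982.

\bibitem{Gray} R.~M. Gray. \emph{Entropy and Information Theory}. Springer, second edition, 2011.

\bibitem{Kong} Y.~Kong. Multistable perception, false consensus, and information complements. arXiv:2310.11857, 2023.

\bibitem{KS} Y.~Kong and G.~Schoenebeck. False consensus, information theory, and prediction markets. In \emph{ITCS}, LIPIcs 251, pages 81:1--81:23, 2023. Statement numbers refer to arXiv:2206.02993.

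\bibitem{Maurer} U.~M. Maurer. Secret key agreement by public discussion from common information. \emph{IEEE Transactions on Information Theory}, 39(3):733--742, 1993.

\bibitem{MST} E.~Mossel, A.~Sly, and O.~Tamuz. From agreement to asymptotic learning. arXiv:1105.4765, 2011.

\bibitem{STW} M.~Sudan, H.~Tyagi, and S.~Watanabe. Communication for generating correlation: A unifying survey. arXiv:1904.09563, 2019.

\bibitem{Watanabe} S.~Watanabe. Information theoretical analysis of multivariate correlation. \emph{IBM Journal of Research and Development}, 4(1):66--82, 1960.

\end{thebibliography}

\appendix
\section{Signals of Infinite Entropy}\label{sec:add}

If a signal has infinite entropy, the right side of~\eqref{eq:id} may be undefined. The following argument involves no subtraction and proves Theorem~\ref{thm:main} for variables in any standard Borel spaces. It uses only the symmetry, non-negativity, and chain rule of conditional mutual information, which hold there with values in $[0,\infty]$~\cite{Gray}. Its outline is closer to that of~\cite{KS}. Its first step is the monotonicity of correlation of Maurer~\cite{Maurer} and Ahlswede and Csisz\'ar~\cite{AC}, whose proof we include.

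\begin{proof}[Proof of Theorem~\ref{thm:main} for arbitrary signals]
Let $X_{-i}$ denote the signals other than $X_i$. If $s(k)=i$, then
\[
I(X_i;X_{-i}|W,M_{<k},M_k)\le I(X_i,M_k;X_{-i}|W,M_{<k})=I(X_i;X_{-i}|W,M_{<k}).
\]
If $s(k)\ne i$, the same holds with $M_k$ placed beside $X_{-i}$ in the middle term. Thus $I(X_i;X_{-i}|W,T)\le I(X_i;X_{-i}|W)=0$, and three uses of the chain rule give
\[
I(X;W|T)=\sum_i I(X_i;W|T,X_{<i})\le\sum_i I(X_i;W,X_{-i}|T)=\sum_i I(X_i;W|T)\le n\epsilon .
\]
Finally, \eqref{eq:loss} holds whenever its left side is defined.
\end{proof}

\end{document}
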